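# A continued fraction solves the $q$-difference Noether problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartwig proved that the $G(m,p,n)$-invariants in the division ring of fractions of $n$ commuting quantum planes form a quantum Weyl field. We give a short, self-contained proof. One invariant power series satisfies one quadratic identity. Each step of its continued fraction expansion preserves the identity, and the $2n$ terms of the expansion give the required generators. The proof extends to every nonzero $q$ and to positive characteristic.

## 1. Introduction

Let $m,p,n$ be positive integers with $p\mid m$. Let $\mathbb F$ be a field containing a primitive $m$-th root of unity, and let $q\in\mathbb F^\times$. Write $\mathbb F_q[x,y]$ for the quantum plane $yx=qxy$, and put
$$D=\operatorname{Frac}\big(\mathbb F_q[x,y]^{\otimes n}\big).$$
Thus $D$ is generated by $x_1,y_1,\dots,x_n,y_n$, where $y_ix_i=qx_iy_i$ and all other pairs of generators commute. The group $G=G(m,p,n)$ acts on $D$ by
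$$x_i\mapsto\alpha_ix_{\sigma(i)},\qquad y_i\mapsto y_{\sigma(i)},$$
where $\sigma\in S_n$, $\alpha_i^m=1$ and $(\alpha_1\cdots\alpha_n)^{m/p}=1$.

**Theorem.** There is an isomorphism of $\mathbb F$-algebras
$$D^G\simeq\operatorname{Frac}\big(\mathbb F_{q^{m/p}}[x,y]\otimes\mathbb F_{q^m}[x,y]^{\otimes(n-1)}\big).$$

### Previous results

Hartwig [H, Theorem 1.1] proved this in characteristic zero, for $q$ not a root of unity. His proof is a reduction to the case $G=S_n$. Futorny and Hartwig [FH, Theorem 3.10] had settled that case in characteristic zero, for all $q\ne0$.

The main work is in [FH]. That proof finds $2n$ generators and computes all their commutation relations. It then shows that a cubic change of generators reproduces these relations in rank $n-1$ in the opposite algebra, and it follows the resulting exponents through a Pell recurrence. Three of its propositions are proved in an appendix.

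For $S_n$ and generic $q$, $q$-commuting coordinates also arise from the quantum $Q$-system [DK1] and from cluster structures on $K$-theoretic Coulomb branches [CW, SS]. These works prove finer statements with considerably more machinery.

### What is new

The contribution is the proof in Sections 2–5. It treats all the groups $G(m,p,n)$ at once, and it needs no presentation of the invariant ring and no quantum determinants. The relation computations of [FH] are replaced by Lemmas 1 and 2. The only outside facts used are Vandermonde's determinant, elementary Galois theory, and the basic properties of Ore domains.

Sections 2–5 assume, as [H] does, that $q$ is not a root of unity, but they allow any characteristic. The last two sections are supplements. Section 6 removes the assumption on $q$. Section 7 recovers the two theorems of [H] on quantum OGZ algebras.

### Sources of the ideas

The continued fraction is that of Stieltjes. See [GKLLRT, §8.1] for its noncommutative form and [GSV] for the related Poisson geometry of rational functions.

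Identity $(*)$ below appears in Grunspan's work on the lattice sine-Gordon system [Gr, Proposition 5 and Theorem 1]. For formal $q$, he uses infinite continued fractions to embed an algebra defined by such identities birationally in an infinite quantum torus. Lemma 2 is a one-step counterpart, valid in any division ring.

Up to normalization, the coefficients of our series are difference operators whose exchange relations were studied in [DK1, DK2]. The use of Vandermonde matrices and averaging to prove generation follows [M, FH]. None of the results of these papers is used in our proofs.

## 2. A series and an identity

Put
$$t=q^m,\qquad u_i=x_i^m,\qquad \xi=(x_1\cdots x_n)^{m/p},\qquad c_i=\prod_{j\ne i}(u_i-u_j)^{-1}.$$
Then $y_iu_i=tu_iy_i$, $\ y_i\xi=q^{m/p}\xi y_i$, and $\xi\in D^G$. Let $L=\mathbb F(x_1,\dots,x_n)$, a commutative subfield of $D$.

Let $z,w$ be central variables. We compute in the division ring $D((z))((w))$. Define
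$$f(z)=\sum_{i=1}^n\frac{c_i}{1+zu_i}\,y_i=\sum_{l\ge0}s_lz^l,\qquad s_l=\sum_{i=1}^n(-u_i)^lc_iy_i. \tag{1}$$
The group $G$ permutes the $n$ summands, so $f\in D^G[[z]]$.

Call a series $h\in D[[z]]$ *admissible* if
$$\big(zh(z)-wh(w)\big)\big(h(z)-h(w)\big)=t\,\big(h(z)-h(w)\big)\big(zh(z)-wh(w)\big). \tag{$*$}$$

**Lemma 1.** The series $f$ is admissible.

*Proof.* Put $\phi_i=\dfrac{z-w}{(1+zu_i)(1+wu_i)}$ and $v_i=\phi_ic_iy_i$. Then
$$zf(z)-wf(w)=\sum_iv_i,\qquad f(z)-f(w)=-\sum_iu_iv_i.$$
Since $v_iu_j=t^{\delta_{ij}}u_jv_i$, the left side of $(*)$ minus the right side is $\sum_{i\ne j}(tu_i-u_j)v_iv_j$. For $i\ne j$ we have $y_ic_j=\dfrac{u_i-u_j}{tu_i-u_j}\,c_jy_i$, so
$$(tu_i-u_j)v_iv_j=(u_i-u_j)\,\phi_i\phi_j\,c_ic_j\,y_iy_j.$$
The terms $(i,j)$ and $(j,i)$ cancel. ∎

**Lemma 2.** Let $h\ne0$ be admissible, and put $a=h(0)$. Then $a\ne0$. The series $g\in D[[z]]$ defined by
$$h^{-1}=a^{-1}+zg$$
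is admissible and satisfies $ag=tga$.

*Proof.* Setting $w=0$ in $(*)$ gives $h(h-a)=t(h-a)h$. Since $t\ne1$, this forces $a\ne0$. Multiplying by $h^{-1}$ on both sides gives $1-ah^{-1}=t(1-h^{-1}a)$, which is $ag=tga$.

If $h$ is constant, then $g=0$ and we are done. Otherwise $A=h(z)$ and $B=h(w)$ are distinct. Put
$$T=A^{-1}B,\qquad \rho=(1-T)^{-1}(z-wT).$$
Then $A-B=A(1-T)$ and $zA-wB=(A-B)\rho$. So $(*)$ says that $\rho(A-B)=t(A-B)\rho$. Since $\rho$ commutes with $T$, we get $\rho A=tA\rho$, and then $\rho B=tB\rho$.

Now let
$$M=zg(z)-wg(w)=A^{-1}-B^{-1}=(T-1)B^{-1}.$$
The relations just proved give $M\rho=t\rho M$ and $Ma^{-1}=ta^{-1}M$. Also $\rho M=(wT-z)B^{-1}=wA^{-1}-zB^{-1}$, so
$$zw\big(g(z)-g(w)\big)=\rho M+(z-w)a^{-1}.$$
Each summand $S$ on the right satisfies $MS=tSM$. Hence so does $g(z)-g(w)$, and this is $(*)$ for $g$. ∎

## 3. The continued fraction

Start with $f_1=f$. As long as $f_k\ne0$, define
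$$a_k=f_k(0),\qquad f_k^{-1}=a_k^{-1}+zf_{k+1}. \tag{2}$$
By Lemmas 1 and 2, each $a_k$ is nonzero and
$$a_kf_{k+1}=tf_{k+1}a_k. \tag{3}$$
All the $f_k$ have coefficients in $D^G$. Put $Q=\prod_{i=1}^n(1+zu_i)$.

**Lemma 3.** The process has exactly $2n$ steps, ending with $f_{2n+1}=0$. Moreover,
$$Qf_1f_2\cdots f_{2n}=\xi^p,\qquad\text{and in particular}\qquad a_1a_2\cdots a_{2n}=\xi^p. \tag{4}$$

*Proof.* Put $P_0=Q$ and $P_k=Qf_1\cdots f_k\in D[[z]]$. By (2), these series follow Euclid's algorithm:
$$P_{k-1}=P_ka_k^{-1}+zP_{k+1}. \tag{5}$$
For as long as they are defined, the $P_k$ are polynomials with the following properties:

- $P_{2j}$ has degree $n-j$ and leading coefficient $\xi^p$;
- $P_{2j+1}$ has degree less than $n-j$.

This is clear for $P_0$ and $P_1$, and it follows for the others from (5) by induction. So the process ends with $f_{2r+1}=0$ for some $r\le n$. It remains to show that $r=n$, since then $P_{2n}=\xi^p$.

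Reading (5) backwards gives $Q=P_{2r}R$ and $Qf=P_{2r}S$ with $R,S\in D[z]$. Thus $R=\sum_kR_kz^k$ has degree $r$, and $Rf=S$ is a polynomial. Put $\beta_i=\sum_kR_k(-u_i)^{-k}$. For all large $l$, the coefficient of $z^l$ in $Rf$ is
$$0=\sum_i\beta_i(-u_i)^lc_iy_i=\sum_i\beta_ic_iy_i\,(-u_i/t)^l.$$
Taking $n$ consecutive values of $l$ and inverting a Vandermonde matrix over $L$ gives $\beta_1=\dots=\beta_n=0$. If $r<n$, these equations form a second Vandermonde system, which forces $R=0$. This is impossible, so $r=n$. ∎

## 4. The generators

Suppose that an $\mathbb F$-automorphism of $D$, applied to coefficients, multiplies $f_k$ by a scalar $\lambda$. By (2), it multiplies $f_{k+1}$ by $\lambda^{-1}$. It therefore multiplies $a_k,a_{k+1},a_{k+2},\dots$ by $\lambda,\lambda^{-1},\lambda,\dots$.

Apply this to (3) and to $\xi^{-1}f\xi=q^{m/p}f$. We obtain:

- $a_ka_{k+1}=ta_{k+1}a_k$, and $a_k$ commutes with $a_la_{l+1}$ for $l>k$;
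- $a_1\xi=q^{m/p}\xi a_1$, and $\xi$ commutes with every $a_la_{l+1}$.

Put $b_1=a_1$ and $b_k=a_{k-1}a_k$ for $2\le k\le2n$. Then
$$b_kb_{k+1}=tb_{k+1}b_k,\qquad b_kb_l=b_lb_k\quad(|k-l|\ge2),$$
and $\xi$ commutes with $b_2,\dots,b_{2n}$. Define
$$X_1=\xi,\qquad X_j=b_{2j}b_{2j+2}\cdots b_{2n}\quad(2\le j\le n),\qquad Y_j=b_{2j-1}\quad(1\le j\le n).$$
These elements of $D^G$ satisfy
$$Y_1X_1=q^{m/p}X_1Y_1,\qquad Y_jX_j=q^mX_jY_j\quad(j\ge2), \tag{6}$$
and all other pairs commute. The only case that needs comment is $Y_jX_i$ with $2\le i<j$. There $X_i$ contains both neighbours $b_{2j-2}$ and $b_{2j}$ of $Y_j$, and their factors $t^{-1}$ and $t$ cancel.

The monomials $X_1^{i_1}Y_1^{j_1}\cdots X_n^{i_n}Y_n^{j_n}$ are nonzero simultaneous eigenvectors for conjugation by the $X_k$ and $Y_k$. Since $q$ is not a root of unity, different monomials have different systems of eigenvalues. So they are linearly independent over $\mathbb F$.

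Hence the $X_j,Y_j$ generate a copy of the Ore domain $\mathbb F_{q^{m/p}}[x,y]\otimes\mathbb F_{q^m}[x,y]^{\otimes(n-1)}$. The division subalgebra $E\subseteq D^G$ that they generate is its division ring of fractions. It remains to show that $E=D^G$.

## 5. They generate all invariants

Write $LE$ for the set of finite sums $\sum\lambda_\nu e_\nu$ with $\lambda_\nu\in L$ and $e_\nu\in E$.

**Step 1: $L^G\subseteq E$, and every $y_i$ lies in $LE$.**

By (4), $X_1^p=b_2b_4\cdots b_{2n}$. So $E$ contains every $b_k$, and hence every $a_k$. Reading (2) backwards from $f_{2n+1}=0$ shows that every $f_k$ lies in $E[[z]]$. By (4), so does $Q$.

In particular $s_0,\dots,s_{n-1}\in E$. Solving the Vandermonde system (1) gives $y_i\in LE$.

Let $K\subseteq L^G\cap E$ be the field generated over $\mathbb F$ by $\xi$ and the coefficients of $Q$. Then $L$ is the splitting field over $K$ of the separable polynomial $\prod_i(z^m-u_i)$. A $K$-automorphism of $L$ permutes the $u_i$, so it has the form $x_i\mapsto\alpha_ix_{\sigma(i)}$ with $\alpha_i^m=1$. It also fixes $\xi$, so it belongs to $G$. Thus $L/K$ is Galois with group $G$, and $L^G=K\subseteq E$.

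**Step 2: $LE=D$.**

Since $L/K$ is finite, $W=LE$ is a finite-dimensional right $E$-vector space. Consider the subring
$$\{d\in D: dW\subseteq W\}.$$
It contains $L$. It contains $y_i$, because $y_iLE=Ly_iE\subseteq LE$. It is closed under inverses, because an injective $E$-linear endomorphism of $W$ is surjective. So it is all of $D$. Since $1\in W$, we get $W=D$.

**Step 3: averaging.**

Put $\operatorname{Tr}=\sum_{g\in G}g$, and choose $\theta\in L$ with $\operatorname{Tr}\theta=1$. Such an element exists because $L/K$ is Galois; in characteristic zero, take $\theta=1/|G|$. Given $d\in D^G$, write $\theta d=\sum\lambda_\nu e_\nu\in LE$. Then
$$d=\operatorname{Tr}(\theta d)=\sum\operatorname{Tr}(\lambda_\nu)\,e_\nu\in E.$$
So $E=D^G$. This proves the Theorem when $q$ is not a root of unity, and in particular it proves [H, Theorem 1.1]. ∎

## 6. Supplement: roots of unity

The assumption on $q$ was used twice. We now justify both steps when $q^N=1$ for some $N\ge1$.

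**Nonvanishing of $a_k$.** The argument in Lemma 2 needs only $t\ne1$. Suppose $t=1$. Then Section 3 takes place over the commutative field $\mathbb F(u_1,\dots,u_n,y_1,\dots,y_n)$, of transcendence degree $2n$.

Suppose $k$ is the first index with $f_k\ne0$ and $f_k(0)=0$. The degree bounds in Lemma 3 hold up to this index, and they give $\deg P_{k-1}+\deg P_k\le2n-k$. Also $P_{k-1}(0)=a_1\cdots a_{k-1}$ and $P_k(0)=0$.

Consider the field generated over $\mathbb F$ by $a_1,\dots,a_{k-1}$ and the nonconstant coefficients of $P_{k-1}$ and $P_k$. It has at most $2n-1$ generators. By (5), it contains the coefficients of $Q$ and $Qf$, and hence those of $f$. So all the $u_i$, and by (1) all the $y_i$, are algebraic over it. This is a contradiction.

**Independence of the monomials.** The relations (6) and the arguments of Section 5 did not use independence. So $E=D^G$, and $D$ has finite right dimension over $E$.

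Let $\mathcal A$ be the tensor product of quantum planes in the Theorem, and let $\pi:\mathcal A\to E$ be the homomorphism given by (6). The $N$-th powers of the generators of $\mathcal A$ generate a central polynomial ring $Z$ in $2n$ variables, and $\mathcal A$ is a finite $Z$-module. Put $C=\operatorname{Frac}\pi(Z)$. Then $\pi(\mathcal A)C$ is a finite-dimensional $C$-algebra without zero divisors. It is therefore a division ring, equal to $E$. Hence $D$ has finite right dimension over $C$.

The field $C$ and the central elements $x_i^N,y_i^N$ generate a commutative subfield of $D$, which must be finite over $C$. So $C$ has transcendence degree at least $2n$, and $\pi$ is injective on $Z$. Thus $\pi$ extends to the division ring $\mathcal A\otimes_Z\operatorname{Frac}Z$, and so it is injective. The Theorem now holds for all $q\ne0$. ∎

## 7. Supplement: quantum OGZ algebras

Let $q$ again not be a root of unity. Fix positive integers $r_1,\dots,r_\ell$, and put $r_0=0$. We now use several rows of variables:

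- $L=\mathbb F(x_{ki}:1\le k\le\ell,\ 1\le i\le r_k)$;
- $\mathcal R=L[y_{ki}^{\pm1}:k<\ell]$ is the skew Laurent ring in which $y_{ki}x_{ki}=qx_{ki}y_{ki}$ and all other pairs commute, and $D=\operatorname{Frac}\mathcal R$;
- $G=\prod_kG(m,p,r_k)$, $\ \Gamma=\mathbb F[x_{ki}^{\pm1}]^G$, and $K=L^G=\operatorname{Frac}\Gamma$;
- $u_{ki}=x_{ki}^m$ and $\xi_k=(\prod_ix_{ki})^{m/p}$.

The *quantum OGZ algebra* $U$ is the subalgebra of $\mathcal R$ generated by $\Gamma$ and the elements
$$V_k^\pm=\sum_iy_{ki}^{\mp1}\,\frac{\xi_k}{\xi_{k\pm1}}\,\frac{\prod_j(u_{k\pm1,j}/u_{ki}-1)}{\prod_{j\ne i}(u_{kj}/u_{ki}-1)}\qquad(1\le k<\ell).$$
Up to nonzero scalars, these are the generators in [H], with $y_{ki}=(\delta^{ki})^{-1}$ and with left multiplication operators identified with ring elements. The group $G$ permutes the summands of $V_k^\pm$, so $U\subseteq\mathcal R^G$.

**Corollary** (the Galois ring and quantum Gelfand–Kirillov theorems of [H]). We have $KU=UK=\mathcal R^G$. The algebra $U$ is an Ore domain, and
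$$\operatorname{Frac}U\simeq\operatorname{Frac}\Big(\Bbbk\otimes\mathbb F_{q^{m/p}}[x,y]^{\otimes(\ell-1)}\otimes\mathbb F_{q^m}[x,y]^{\otimes(r_1+\dots+r_{\ell-1}-\ell+1)}\Big),$$
where $\Bbbk/\mathbb F$ is purely transcendental of degree $r_\ell$.

*Proof.* Fix $k<\ell$ and a sign, and put $\gamma=\sum_iu_{ki}\in\Gamma$. Multiplying $V_k^\pm$ on the right by $\gamma^l$ multiplies its $i$-th summand on the left by $\gamma_i^l$, where $\gamma_i=\gamma+(t^{\mp1}-1)u_{ki}$. The $\gamma_i$ are distinct. By Vandermonde, each summand lies in $LU$, and hence so does $y_{ki}^{\mp1}$.

As in Step 2, $LU$ is then stable under left multiplication by $L$ and by all $y_{ki}^{\pm1}$. So $LU=\mathcal R$. Averaging as in Step 3 gives $KU=\mathcal R^G$. Exchanging left and right gives $UK=\mathcal R^G$.

Let $d\in D^G$, and choose $0\ne b\in\mathcal R$ with $bd\in\mathcal R$. By Dedekind's independence of field automorphisms, $b'=\operatorname{Tr}(\lambda b)\ne0$ for some $\lambda\in L$. Both $b'$ and $b'd=\operatorname{Tr}(\lambda bd)$ lie in $\mathcal R^G=KU$. After multiplying on the left by a common denominator from $\Gamma$, both lie in $U$. Thus every element of $D^G$ is a left fraction of elements of $U$, and symmetrically a right fraction. So $U$ is an Ore domain with $\operatorname{Frac}U=D^G$.

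Finally, let $\Bbbk=\mathbb F(x_{\ell1},\dots,x_{\ell r_\ell})^G$, a central subfield of $D$. By the argument of Step 1, it is generated by $\xi_\ell$ and the first $r_\ell-1$ elementary symmetric functions of the $u_{\ell i}$. So it is purely transcendental of degree $r_\ell$.

Construct the generators of Section 4 in each row $k<\ell$. Generators from different rows commute, and the eigenvalue argument shows that their ordered monomials are linearly independent over $\Bbbk$. Let $E$ be the division ring that they generate over $\Bbbk$. Step 1, applied to all rows together, gives $L^G\subseteq E$ and $y_{ki}\in LE$. Steps 2 and 3 apply unchanged and give $E=D^G$. ∎
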